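\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\BR}{\mathbb R}
\newcommand{\NN}{\mathcal N}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathcal W}
\newcommand{\XX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Time-dependent Dirichlet forms, Stein's maximal theorem and
pointwise continuity of Feynman-Kac functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider forms obtained from an arbitrary regular Dirichlet form by
inserting uniformly elliptic coefficients that are only measurable in
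time and space. We first show that the associated evolution family
satisfies Stein's maximal inequality in $L^p$, $p>1$, and that solutions
of the Cauchy problem are continuous in time at almost every point of
the state space, with interior modulus $\exp(-c\sqrt{\log(1/h)})$. The
constants in the estimates depend only on $p$ and on the ellipticity
bound. The modulus is optimal up to the value of $c$; in particular,
H\"older continuity can fail at almost every point. We then treat
semi-Dirichlet forms, a class of non-smooth measure data and semilinear
equations.
\end{abstract}

\section{Introduction}

Fix a regular symmetric Dirichlet form $(D,F)$ on $L^2(E;m)$ and consider
semi-Dirichlet forms
\[
B^{(t)}=B_0^{(t)}+N^{(t)},\qquad t\ge0,
\]
with domain $F$. Here $B^{(t)}_0$ arises by multiplying the diffusion,
jump and killing parts of $D$ by measurable coefficients with ellipticity
bound $\lambda$, and $N^{(t)}$ is of lower order (see (A1), (A2) in
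Section 2). Let $L_t$ be the operator of $B^{(t)}$ and $X$ the associated
time-inhomogeneous Markov process. We study the Feynman-Kac functional
\begin{equation}\label{FK}
u(s,x)=E_{s,x}\varphi(X_T)+E_{s,x}\int_s^Tg(t,X_t)\,dt,
\end{equation}
where functions vanish at the cemetery. It solves the Cauchy problem
\begin{equation}\label{CP}
-\frac{\partial u}{\partial t}-L_tu=g,\qquad u(T)=\varphi .
\end{equation}

Klimsiak \cite{K} developed a regularity theory for such functionals that
rests on Dirichlet forms alone. For square integrable data it shows that
$u$ is quasi-continuous and that $s\mapsto u(s)$ is continuous in $L^2$.
Neither property describes $u(\cdot,x)$ for a fixed starting point $x$,
because an exceptional set in space-time can meet every line
$[0,T]\times\{x\}$. They do not tell whether $u(\cdot,x)$ is bounded,
whether it is continuous, or whether $u(s,x)\to\varphi(x)$ as $s\to T$.

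Answers are known in two situations. In the first, the form does not
depend on time. Stein \cite{Stein} proved the maximal inequality and
pointwise convergence for all symmetric Markov semigroups, and Le Merdy
and Xu \cite{LX} extended the inequality to analytic semigroups of
positive contractions; see also \cite{HS} for time regularity of local
solutions. These results require nothing of $E$, but they use time
derivatives of the semigroup, which are unavailable for measurable
coefficients. Rota's martingale method \cite{Rota} allows time
dependence, but it controls the product of the propagator with its
adjoint, not the propagator itself.

In the second situation, $E$ has finite-dimensional geometry. On $\BR^d$
one has the theorems of De Giorgi, Nash and Moser \cite{DG,Nash,Moser}
and Aronson's bounds \cite{Aronson}. They extend to local forms with
volume doubling and a Poincar\'e inequality \cite{Sturm,LS}. For systems
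on $\BR^d$, H\"older continuity in time with values in $L^p$, and on
almost every time line, was obtained from higher integrability in
\cite{ABES,BES}. The constants in these arguments depend on the
dimension or on the geometric assumptions.

We show that one can drop autonomy and geometry together. Let $N=0$ and
$g=0$, and reverse time, so that $\varphi$ is the initial value. Put
\[
\Theta(h)=\exp\big(-\sqrt{\log(1/h)}\big),\qquad 0<h\le1 .
\]
If $\varphi\in L^p(E;m)$, $1<p<\infty$, then for $m$-a.e.\ $x$ the
function $u(\cdot,x)$ is continuous on $[0,\infty)$, $u(0,x)=\varphi(x)$,
and
\begin{equation}\label{max}
\Big\|\sup_{t\ge0}|u(t,\cdot)|\Big\|_p\le C\|\varphi\|_p,
\end{equation}
\begin{equation}\label{mod}
\Big\|\sup_{s,s'\in[t,2t],\ |s-s'|\le ht}|u(s,\cdot)-u(s',\cdot)|\Big\|_p
\le C\,\Theta(h)^c\|\varphi\|_p,\qquad t>0,\ 0<h\le1,
\end{equation}
where $c,C>0$ depend only on $\lambda$ and $p$ (Theorems \ref{tmax} and
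\ref{tmain}). The process need not have a transition density. For
uniformly parabolic divergence form equations on $\BR^d$ the estimates
are independent of $d$, which to our knowledge is also new.

The modulus in \eqref{mod} is the right one. For every $\lambda>1$ there
is a bounded solution such that $u(\cdot,x)$ has no modulus of the form
$\mathrm{const}\cdot\Theta^C$ for almost every $x$, where $C=C(\lambda)$
(Theorem \ref{tsharp}). Thus the continuity in Nash's theorem survives
along time lines on every Dirichlet space, while the H\"older exponent
does not. Moreover, \eqref{max} becomes false if the jump parts are
compared only through the quadratic forms, as in the standing assumption
of \cite{K} (Example \ref{eforms}).

Our method is to view $x\mapsto u(\cdot,x)$ as a map into $L^2(dt)$ and
to test the equation with nonlinear functions of the whole time line.
The main test function contains a small negative power of the
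$L^2(dt)$-norm of a truncation of $u(\cdot,x)$. This weight takes the
place of a spatial Sobolev inequality and lets us run De Giorgi's
iteration \cite{DG} for each $x$ separately. Several other ingredients
are classical: the recovery of half a time derivative from the energy
\cite{Kaplan}, Moser's use of powers of a solution \cite{Moser}, and the
comparison with ergodic means \cite{Stein}. Estimate \eqref{mod} comes
from a version of Widman's hole filling \cite{Widman} on a tree of time
intervals selected by $u(\cdot,x)$.

Theorem \ref{tsemi} adds sources and lower order terms. In Section 4 we
use it to solve \eqref{CP} by duality for measures whose spatial marginal
has an $L^p$ density; these may be carried by exceptional sets, and so
are not covered by \cite{K}. Section 5 deals with semilinear equations.
We make no claim for $p=1$, nor for $p<2$ when $N\neq0$.

\section{Preliminaries}

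The space $E$ is locally compact, separable and metric, and $m$ is a
Radon measure with full support. We write $\|\cdot\|_p$ for the norm of
$L^p=L^p(E;m)$ and $\|u\|_F^2=D(u,u)+\|u\|_2^2$. Elements of $F$ are
taken quasi-continuous. The Beurling-Deny formula \cite{FOT} can be
written as
\[
D(u,v)=\int_E\nabla u\cdot\nabla v\,d\nu_1
+\int_{E\times E}(u(x)-u(y))(v(x)-v(y))\,d\nu_2+\int_Euv\,d\nu_3 .
\]
Here $\nabla:F\to L^2(E,\nu_1;\ell^2)$ is a linear map representing the
energy measures of the strongly local part (see \cite{HRT}), and it
inherits their chain rule. The measures $\nu_1,\nu_3$ and the marginals
of $\nu_2$ charge no set of zero capacity. We assume the following.
\begin{enumerate}
\item[(A1)] For $t\ge0$,
\[
B^{(t)}_0(u,v)=\int a^1_t\nabla u\cdot\nabla v\,d\nu_1
+\int a^2_t\,(u(x)-u(y))(v(x)-v(y))\,d\nu_2+\int a_t^3uv\,d\nu_3,
\]
with jointly measurable coefficients such that
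$\lambda^{-1}\le a^2_t,a^3_t\le\lambda$, while $a^1_t(x)$ is a linear
operator on $\ell^2$ with $a_t^1\xi\cdot\xi\ge\lambda^{-1}|\xi|^2$ and
$|a^1_t\xi|\le\lambda|\xi|$.
\item[(A2)] $N^{(t)}$ is a bilinear form on $F$, measurable in $t$, and
$|N^{(t)}(u,v)|\le M\|u\|_F\|v\|_2$.
\end{enumerate}

\begin{example}
These conditions hold for $\operatorname{div}(a(t,x)\nabla)+b(t,x)\cdot
\nabla$, with $a$ uniformly elliptic and $b$ bounded, on any weighted
Riemannian manifold. They hold on any weighted graph whose conductances
vary in time within a fixed factor. They also hold for the fractional
Laplacians of variable order considered in \cite{K}: (A2) follows from
\cite[Theorem 1.1 and Proposition 3.1]{SW}.
\end{example}

We treat the three parts of $D$ together. Let
$\Omega=(E\sqcup E^2\sqcup E)\times[0,1]$ and
$\nu=(\nu_1+\nu_2+\nu_3)\otimes d\varsigma$. For $u\in F$ define the pair
$(\bar u,\partial u)$ on the three components of $\Omega$ by
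\[
(u(x),\nabla u(x)),\qquad
(\varsigma u(x)+(1-\varsigma)u(y),\,u(x)-u(y)),\qquad
(\varsigma u(x),\,u(x)),
\]
regarding $\BR$ as a subspace of $\ell^2$. Then
$D(u,u)=\int|\partial u|^2d\nu$ and
$B_0^{(t)}(u,v)=\int a_t\partial u\cdot\partial v\,d\nu$, where $a_t=a^i_t$
on the $i$-th component. If $\phi\in C^1(\BR^n)$ has bounded gradient and
$\phi(0)=0$, then
\begin{equation}\label{chain}
\int_\Omega A\cdot\partial\phi(u_1,\dots,u_n)\,d\nu
=\sum_i\int_\Omega\phi_{x_i}(\bar u_1,\dots,\bar u_n)\,A\cdot\partial u_i\,d\nu
\end{equation}
for every $A\in L^2(\nu;\ell^2)$ that does not depend on $\varsigma$. On
the last two components this is the fundamental theorem of calculus.

For a compact interval $I\subset[0,\infty)$ let
$\WW(I)=L^2(I;F)\cap H^1(I;F')$. It embeds in $C(I;L^2)$ and contains
$H^1(I;F)$ as a dense subspace \cite{LM}; this justifies the chain rules
in time used below. By a \emph{solution} on $I$ we mean $u\in\WW(I)$ with
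\begin{equation}\label{eq}
(\dot u(t),v)+B_0^{(t)}(u(t),v)=0,\qquad v\in F,\ \text{a.e. }t .
\end{equation}
For a solution we always put $\xi=\partial u$ and $A=a\xi$, so that
\begin{equation}\label{ell}
A\cdot\xi\ge\lambda^{-1}|\xi|^2,\qquad |A|\le\lambda|\xi| .
\end{equation}
Let $S(t,s)$ be the evolution family of \eqref{eq}. By \eqref{chain},
$B^{(t)}_0(u,\phi(u))\ge0$ for non-decreasing $\phi$, so $S(t,s)$ is
positive and contractive in every $L^p$. Also
$\int_0^\infty D(u,u)\,dt\le\lambda\|u(0)\|_2^2$.

We write $|\cdot|_{r,I}$ or $|\cdot|_r$ for the norm of $L^r(I)$,
$\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(I)$, and $Z_I$
for the mean of $Z$ over $I$, also for $\ell^2$-valued functions. The
interval concentric with $I$ of length $\frac34|I|$ is denoted by $I'$.
Suprema in time are essential suprema, and
\[
\omega_I(Z,h)=\sup\{|Z(t)-Z(s)|:\ s,t\in I,\ |t-s|\le h\}.
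\]
Unless stated otherwise, $c,C$ depend only on $\lambda$ and on the
exponents $p,r$.

Let $u\in L^2(I;F)$ and expand $u=\sum_iu_ie_i$ in an orthonormal basis
of $L^2(I)$. The functions $(\sum_{i\le n}u_i^2)^{1/2}$ are bounded in
$F$, so $\sum_iu_i^2<\infty$ quasi-everywhere. Hence the \emph{time lines}
\[
U(x)=\sum_iu_i(x)e_i,\qquad \bar U=\sum_i\bar u_ie_i
\]
belong to $L^2(I)$ almost everywhere on $E$ and on $\Omega$,
respectively. They are versions of $t\mapsto u(t,x)$ and
$t\mapsto\overline{u(t)}$.

We call $\Phi:L^2(I)\to L^2(I)$ \emph{admissible} if $\Phi(0)=0$, $\Phi$
is Lipschitz and G\^ateaux differentiable, and $Z\mapsto\Phi'(Z)$ is
strongly continuous. Derivatives act on $\ell^2$-valued functions
coordinatewise.

\begin{lemma}\label{ltest}
Let $u$ be a solution on $I$ and let $\Phi$ be admissible. Suppose that
$Q:L^2(I)\to\BR$ is continuous, $|Q(Z)|\le\mathrm{const}\,|Z|_2^2$, and
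$\langle\dot Z,\Phi(Z)\rangle=Q(Z)$ for $Z\in H^1(I)$. Then
\[
\int_EQ(U)\,dm+\int_\Omega\langle A,\Phi'(\bar U)\xi\rangle\,d\nu=0 .
\]
\end{lemma}
\begin{proof}
Let $P_n$ be the projection on the span of $e_1,\dots,e_n$. The functions
$P_n\Phi(P_nU)$ converge to $\Phi(U)$ in $L^2(I\times E)$, and their norms
in $L^2(I;F)$ are at most $\mathrm{Lip}(\Phi)\|u\|_{L^2(I;F)}$. So they
converge weakly in $L^2(I;F)$. By \eqref{chain} and dominated convergence,
\[
\int_IB_0^{(t)}(u,\Phi(U))\,dt
=\int_\Omega\langle A,\Phi'(\bar U)\xi\rangle\,d\nu .
\]
Now choose $u^n\in H^1(I;F)$ tending to $u$ in $\WW(I)$. By the same bound,
$\Phi(U^n)\to\Phi(U)$ weakly in $L^2(I;F)$. Therefore
$\int_I(\dot u,\Phi(U))\,dt=\lim_n\int_EQ(U^n)\,dm=\int_EQ(U)\,dm$, and
\eqref{eq} gives the claim.
\end{proof}

Finally, we recall the fractional Sobolev inequality: if $|I|=1$ and
$2<r<\infty$, then
\begin{equation}\label{sob}
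|Z-Z_I|_r^2\le C\int_0^1h^{-2+2/r}\int_{t,\,t+h\in I}|Z(t+h)-Z(t)|^2\,dt\,dh .
\end{equation}
If $Z$ vanishes outside $I$, the same holds with $|Z|_r^2$ on the left and
the inner integral taken over $\BR$.

\section{Feynman-Kac functionals}

For square integrable data, \eqref{FK} is the variational solution of
\eqref{CP}; see \cite[Section 3]{K}. Throughout this section time is
reversed. We begin with local estimates for \eqref{eq}, deduce
\eqref{max} and \eqref{mod}, and finish with the counterexamples.

\subsection{Local estimates on time lines}

We treat two cases at once.
\begin{enumerate}
\item[(a)] $u$ is any solution, $\beta(s)=s$ and $\theta=0$.
\item[(b)] $1<p<2$, $u$ is a bounded non-negative solution,
$\theta=\frac2p-1\in(0,1)$, and $\beta\in C^2(\BR)$ is constant on
$(-\infty,-1]$ and equals $(1+s)^{p/2}$ for $s\ge0$. Then
\begin{equation}\label{beta}
\beta''=-\theta\,(\beta')^2/\beta\quad\text{on }[0,\infty).
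\end{equation}
\end{enumerate}
Put
\[
\NN(t)^2=\int_\Omega\beta'(\bar u(t))^2|\xi(t)|^2d\nu,\qquad
\NN_I^2=\int_I\NN(t)^2dt,\qquad V=\beta(U)-\beta(U)_I .
\]
A linear change of time multiplies $\nu$ by a constant and preserves
$\lambda$ and $\NN_I$. In the next two proofs we may thus take $|I|=1$.

\begin{lemma}\label{lbesov}
For $2\le r<\infty$ we have
$\int_E|I|^{-2/r}|V|_{r,I}^2\,dm\le C\NN_I^2$.
\end{lemma}
\begin{proof}
Fix $s$ with $u(s)\in F$ and test \eqref{eq} with
$\beta'(u(t))\{\beta(u(t))-\beta(u(s))\}$. In \eqref{chain} the
coefficient of $A(t)\cdot\xi(t)$ is
\[
\beta'(\bar u(t))^2+\beta''(\bar u(t))\{\beta(\bar u(t))-\beta(\bar u(s))\}
\ge(1-\theta)\beta'(\bar u(t))^2\ge0 .
\]
Dropping this term we get, for $t>s$,
\[
\|\beta(u(t))-\beta(u(s))\|_2^2\le2\lambda\,\NN(s)\int_s^t\NN(t')\,dt' .
\]
Hence $\int_{s,\,s+h\in I}\|\beta(u(s+h))-\beta(u(s))\|^2_2\,ds\le
2\lambda h\NN_I^2$. For $r>2$ apply \eqref{sob}; the case $r=2$ follows.
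\end{proof}

The next proposition is the key step. Its bound improves when the time
line is nearly constant in the mean square sense.

\begin{proposition}\label{pkey}
There is $\gamma>0$, depending only on $\lambda$ and $\theta$, such that
for $0<\tau\le\infty$,
\[
m\big\{\sup\nolimits_{I'}V>2,\ \ |I|^{-1/2}|V|_{2,I}\le\tau\big\}
\le C(\tau\wedge1)^\gamma\,\NN_I^2 .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: the test function.} Choose $f,f_*\in C^2(\BR)$, both equal
to $(s^+)^3$ for $s\le\frac12$, such that $f$ is convex,
$0\le f_*'\le f'\le1$, and $f'=1$, $f_*'=0$ on $[1,\infty)$. Then
\begin{equation}\label{f}
f(s)\le s^+f'(s),\qquad (f')^2+ff''+f_*\le C(f\wedge1).
\end{equation}
Fix $\eta\in C^1$ supported in the interior of $I$, with $0\le\eta\le1$
and $\eta=1$ on $I'$. Let $k\in[1,2]$, $h,\sigma>0$, and let
$\eps\in(0,\frac12]$ be chosen below. For $Z\in L^2(I)$ put
$V=\beta(Z)-\beta(Z)_I$ and $W=\eta V$, extended by zero to $\BR$. The
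functions $f,f_*$ and their derivatives are evaluated at $W-k$. With
$M_hY(t)=h^{-1}\int_t^{t+h}Y$, define
\[
\psi=(\sigma+|f|_2^2)^{-\eps/2},\qquad
\Psi=\psi\,\big(f'f+\eps f_*'M_hf_*\big),\qquad
\Phi(Z)=\eta\,\beta'(Z)\,\Psi .
\]
The map $W\mapsto\Psi$ is Lipschitz in $L^2$. In case (b), $\beta$ is
bounded below, so $0\le\Psi\le C_\sigma(1+|\beta(Z)|)$ and
$\beta''(Z)\Psi$ is bounded. It follows that $\Phi$ is admissible. For
$Z\in H^1(I)$ we have $\eta\dot V=\dot W-\eta'V$ and $\int f'f\dot W=0$.
An integration by parts gives
\begin{equation}\label{time}
\langle\dot Z,\Phi(Z)\rangle
=\frac{\eps\psi}{2h}\,|f_*(\cdot+h)-f_*|_{2,\BR}^2
-\langle\eta'V,\Psi\rangle=:Q(Z),
\end{equation}
where the shift is in time. Since $f\le|V|\wedge V^2$ and
$\eps\le\frac12$,
\begin{equation}\label{cut}
|\langle\eta'V,\Psi\rangle|\le C|V|_2|f|_2^{1-\eps}
\le C|V|_2\big(|V|_4\wedge|V|_4^2\big)^{1-\eps}\le C|V|_4^2 .
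\end{equation}

\emph{Step 2: the spatial term.} At a point of $\Omega$ take $Z=\bar U$
and put
\[
\alpha=\eta\beta'(Z)A,\quad \xi_0=\eta\beta'(Z)\xi,\quad
\xi_1=\xi_0-\eta\,(\beta'(Z)\xi)_I,\quad e=\alpha\cdot\xi_0,\quad
b=|\beta'(Z)\xi|_1 .
\]
Thus $\xi_1$ is the derivative of $W$ in the direction $\xi$, and
$|\xi_1-\xi_0|\le b$. By \eqref{ell},
\begin{equation}\label{al}
\alpha\cdot\xi_1\ge\tfrac{1+\theta}2\,e-Cb^2,\qquad
|\alpha|^2+|\xi_1|^2\le C(e+b^2).
\end{equation}
We claim that for small $\eps$,
\begin{equation}\label{space}
\langle A,\Phi'(Z)\xi\rangle\ge-Cb^2 .
\end{equation}
Differentiating the factor $\beta'(Z)$ produces
$\int\eta\beta''(Z)(A\cdot\xi)\Psi$. This vanishes in case (a). In case
(b) we have $1\le W\le\eta\beta(Z)$ wherever $\Psi\neq0$, so by
\eqref{beta} it is at least $-\theta\int e\Psi/W$. Hence
$\langle A,\Phi'(Z)\xi\rangle\ge T_1+T_2+T_3+T_4$, where
\begin{align*}
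T_1&=\psi\int\big\{((f')^2+ff'')\,\alpha\cdot\xi_1-\theta ef'f/W\big\},\\
T_2&=\eps\psi\int\big\{f_*''\,\alpha\cdot\xi_1-\theta ef_*'/W\big\}M_hf_*,
\qquad T_3=\eps\psi\int f_*'\alpha\cdot M_h(f_*'\xi_1),\\
T_4&=-\frac{\eps\psi}{\sigma+|f|_2^2}\Big(\int ff'\xi_1\Big)\cdot
\Big(\int(f'f+\eps f_*'M_hf_*)\,\alpha\Big).
\end{align*}
Since $f/W\le f'$ and $f''\ge0$, \eqref{al} gives
\[
T_1\ge\tfrac{1-\theta}2\,\psi\int(f')^2e-Cb^2\psi\int((f')^2+ff'').
\]
Where $W-k\le\frac12$ we have $f_*''\ge2f_*'$, so the bracket in $T_2$ is
at least $-Cb^2$. Elsewhere $f'\ge\frac34$, and the bracket is at least
$-C((f')^2e+b^2)$. Since $0\le M_hf_*\le C$ and $\int M_hf_*\le\int f_*$,
\[
T_2\ge-C\eps\psi\int\big((f')^2e+b^2f_*\big).
\]
As $M_h$ is a contraction of $L^2$, $f_*\le f$ and $f'_*\le f'$,
\[
|T_3|+|T_4|\le3\eps\psi\,|f'\alpha|_2|f'\xi_1|_2
\le C\eps\psi\int(f')^2(e+b^2).
\]
Fix $\eps=\eps(\lambda,\theta)$ so small that the terms containing $e$
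have a non-negative sum. By \eqref{f} the remaining terms are bounded in
absolute value by $Cb^2\psi(|f|_2\wedge1)\le Cb^2$. This proves
\eqref{space}.

Now $\int b^2d\nu\le\NN_I^2$. Lemmas \ref{ltest} and \ref{lbesov} together
with \eqref{time}, \eqref{cut} and \eqref{space} yield
\[
\int_E\psi\,|f_*(\cdot+h)-f_*|_{2,\BR}^2\,dm\le Ch\,\NN_I^2,
\]
with $C$ independent of $k,h,\sigma$. Apply \eqref{sob} with $r=16/\eps$
and let $\sigma\downarrow0$. With the convention $0/0=0$ we obtain
\begin{equation}\label{weighted}
\int_EG_k\,dm\le C\NN_I^2,\qquad
G_k=\frac{|f_*(W-k)|_r^2}{|f(W-k)|_2^{\eps}} .
\end{equation}

\emph{Step 3: iteration on a single time line.} Put $k_j=2-2^{-j}$ and
$G=\sum_{j\ge0}2^{-j}G_{k_j}$, so that $\int G\,dm\le C\NN_I^2$. Fix $x$
with $|V|_4\le1$ and let $y_j$ be the Lebesgue measure of $\{W>k_j\}$.
Then
\[
|f(W-k_j)|_2\le y_j^{1/4},\qquad
|f_*(W-k_j)|_r\ge8^{-j-1}y_{j+1}^{1/r}.
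\]
Since $G_{k_j}\le2^jG$ and $r\eps=16$, it follows that
\[
y_{j+1}\le C^{j+1}G^{r/2}y_j^2 .
\]
If $G^{r/2}y_0\le C^{-2}$, then $y_j\le C^{-j}y_0$ by induction, and so
$W\le2$ a.e. Also $y_0\le|V|_2^2$. Thus for $\tau\le1$ the set to be
estimated is contained in
\[
\{G\ge c\tau^{-4/r}\}\cup\{|V|_4>1,\ |V|_2\le\tau\}.
\]
On the last set $|V|_8\ge\tau^{-1/2}$, because
$|V|_4\le|V|_2^{1/3}|V|_8^{2/3}$. Chebyshev's inequality and Lemma
\ref{lbesov} give the claim with $\gamma=4/r$. For $\tau>1$ use in
addition that $m\{|V|_2>1\}\le C\NN_I^2$.
\end{proof}

\subsection{The maximal inequality}

Put $I_j=[2^{j-2},2^j]$, $j\in\mathbb Z$. These intervals have bounded
overlap, and the intervals $I_j'$ cover $(0,\infty)$.

\begin{theorem}\label{tmax}
Assume {\rm(A1)}. Then \eqref{max} holds for $u(t)=S(t,0)\varphi$,
$\varphi\in L^p$, $1<p<\infty$, with $C=C(\lambda,p)$.
\end{theorem}
\begin{proof}
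By positivity, the $L^\infty$ bound, homogeneity and the Marcinkiewicz
theorem, it suffices to show that
\begin{equation}\label{weak}
m\{\sup\nolimits_tu>36\}\le C\|\varphi\|_p^p
\end{equation}
for $1<p<2$ and bounded non-negative $\varphi\in L^p$. We are then in
case (b). The function $H(s)=(1+s)^p-1-ps$ satisfies $0\le H(s)\le Cs^p$
and $H''=c(\beta')^2$ on $[0,\infty)$. Testing with $H'(u)$ gives
\begin{equation}\label{energy}
\NN^2:=\int_0^\infty\NN(t)^2dt\le C\|\varphi\|_p^p .
\end{equation}
Put $w=\beta(u)-1$. By Proposition \ref{pkey}, outside a set of measure
$C\NN^2$ we have $\sup_{I_j'}w\le w_{I_j}+2$ for every $j$. So
\eqref{weak} will follow from
\begin{equation}\label{lac}
m\{\sup\nolimits_jw_{I_j}>3\}\le C\|\varphi\|_p^p .
\end{equation}

For bounded $v\in F$, test \eqref{eq} with $\beta'(u)v$:
\begin{equation}\label{super}
(w(t),v)=(w(0),v)-\int_0^t\!\!\int_\Omega\beta'(\bar u)A\cdot\partial v
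+\int_0^t\!\!\int_\Omega q\,\bar v,\qquad q=-\beta''(\bar u)A\cdot\xi .
\end{equation}
By \eqref{beta}, $q\ge0$ and $\int_0^\infty\!\int q\le\lambda\NN^2$. Fix
$T<\infty$. By \eqref{super}, the positive functional
$\ell(v)=\int_0^T\!\int q\bar v$ extends to an element of $F'$. Let $L$ be
the generator of $D$ and $R_s=(1-sL)^{-1}$. Since $R_s$ is symmetric and
Markovian, $R_s\ell\ge0$ and $\|R_s\ell\|_1\le\lambda\NN^2$.

Let $s=2^j\le T$ and $t\in I_j$. The spectral theorem gives
\[
D(R_sz,R_sz)\le s^{-1}\|z\|_2^2,\qquad
\|w(t)-R_sw(t)\|_2\le s^{1/2}\NN(t).
\]
Take $v=R_sz$ in \eqref{super}, with $z\in L^2$ bounded and non-negative,
and average over $t\in I_j$. We get
\[
w_{I_j}\le R_sw(0)+R_s\ell+Y_j,\qquad
\|Y_j\|_2\le Cs^{-1/2}\int_0^s\NN(t)\,dt .
\]
By Hardy's inequality, $\sum_j\|Y_j\|_2^2\le C\NN^2$. By the
Hopf-Dunford-Schwartz theorem \cite[VIII.7]{DS}, the operator
$z\mapsto\sup_j|R_{2^j}z|$ is of weak type $(1,1)$ and bounded in $L^2$,
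with absolute constants. We apply the $L^2$ bound to
$0\le w(0)\le\varphi^{p/2}$. We apply the weak type bound to $R_\delta\ell$
and let $\delta\downarrow0$, noting that
$R_sR_\delta\ell=R_\delta R_s\ell\to R_s\ell$ in $L^2$. This gives
$m\{\sup_jR_{2^j}\ell>1\}\le C\NN^2$. The bounds do not depend on $T$, so
\eqref{lac} follows from \eqref{energy}.
\end{proof}

\subsection{Continuity in time}

From now on we use only case (a), so $\NN_I^2=\int_ID(u,u)\,dt$. Put
$o_I(Z)=|I|^{-1/2}|Z-Z_I|_{2,I}$. Lemma \ref{lbesov}, and Proposition
\ref{pkey} applied to $\pm u$, give
\begin{equation}\label{gap}
\int_Eo_I(U)^2dm\le C\NN_I^2,\qquad
m\{\osc_{I'}U>4,\ o_I(U)\le\tau\}\le C(\tau\wedge1)^\gamma\NN_I^2 .
\end{equation}

\begin{lemma}\label{lcacc}
Let $u$ be a solution on $J\supset I$. Let $\zeta:L^2(J)\to[0,1]$ be of
class $C^1$, with $o_I(Z)\|\zeta'(Z)\|$ bounded. Then
\begin{multline*}
\int_E\zeta(U)o_I(U)^2dm+\int_\Omega\zeta(\bar U)|\xi|^2_{2,I'}\,d\nu\\
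\le C\int_\Omega|\xi|_{2,I}\Big(\zeta(\bar U)|I|^{-1/2}|\xi|_{1,I}
+|I|^{1/2}o_I(\bar U)|\zeta'(\bar U)\xi|\Big)d\nu .
\end{multline*}
\end{lemma}
\begin{proof}
Let $|I|=1$ and let $\eta$ be as above. Put $C_0=1+\sup|\eta'|$ and
\[
\Pi Z(t)=\eta(t)(Z(t)-Z_I)-C_0\int_{\inf I}^t(Z-Z_I),\qquad t\in I,
\]
with $\Pi Z=0$ outside $I$. As $\Pi Z$ vanishes at both ends of $I$,
\[
\langle\dot Z,\Pi Z\rangle=\int_I(C_0-\tfrac12\eta')(Z-Z_I)^2\ge o_I(Z)^2 .
\]
Moreover, $|\Pi Z|_2\le Co_I(Z)$ and $|\Pi\xi-\eta\xi|\le C|\xi|_{1,I}$.
Apply Lemma \ref{ltest} to $\Phi(Z)=\zeta(Z)\Pi Z$ and use \eqref{ell}.
\end{proof}

\begin{proposition}\label{pmod}
Let $u$ be a solution on $J_0$, and let $\frac12J_0$ be the middle half of
$J_0$. For $0<h\le1$,
\[
m\{\omega_{\frac12J_0}(U,h|J_0|)>4\}\le C\,\Theta(h)^c\,\NN_{J_0}^2 .
\]
\end{proposition}
\begin{proof}
Write $\NN=\NN_{J_0}$. Let $n\ge2$ be an integer. For $K\ge1$ and
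$\Lambda\ge3$, to be chosen, put
\[
K_k=K\Lambda^{n+1-k}\quad(0\le k\le n+1),\qquad R=\lceil K_0^{24}\rceil .
\]

\emph{Step 1: a tree of intervals.} To form the \emph{children} of an
interval $J$, divide its middle half into $R$ equal parts and double each
part about its centre. The children have length $|J|/R$ and lie in $J'$.
Let $\DD_k$ be the $k$-th generation of descendants of $J_0$. The middle
halves of its members tile $\frac12J_0$, and almost every point lies in at
most two members. For $I\in\DD_k$ let $I=I^0\subset\dots\subset I^k=J_0$ be
the chain of its ancestors. Define functions of $Z\in L^2(J_0)$ by
\[
s_J^2=\sum_{I\text{ child of }J}o_I^2,\qquad
\kappa_I^2=\sum_{d=0}^ko_{I^d}^{-2}+\sum_{d=1}^ks_{I^d}^2\in(0,\infty].
\]
Call $I\in\DD_k$ \emph{selected} if $\kappa_I\le K_k$, and let
$\Sigma_k=\Sigma_k(Z)$ be the union of the selected members of $\DD_k$.
The parent of a selected interval is selected, so
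$\Sigma_{k+1}\subset\Sigma_k$. A selected child $I$ of $J$ has
$o_I\ge K_0^{-1}$ and forces $s_J\le K_0$. Hence every interval has at
most $K_0^4$ selected children.

Fix a $C^1$ function $\chi:\BR\to[0,1]$ with $|\chi'|\le2$, equal to $1$
on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $I\in\DD_k$,
$1\le k\le n$, put
\[
\zeta_I=\chi\Big(\frac{\log(\kappa_I/K_{k+1})}{\log\Lambda}\Big),
\]
with $\zeta_I=0$ if $\kappa_I=\infty$. This function satisfies the
assumptions of Lemma \ref{lcacc}. It vanishes, together with its
derivative, unless $I$ is selected, and it equals $1$ if a child of $I$ is
selected. Set
\[
\EE_k=\int_\Omega|\xi|_{2,\Sigma_k(\bar U)}^2\,d\nu\le\NN^2,\qquad
H_k=\int_E\sum_{I\in\DD_k}\zeta_I(U)o_I(U)^2dm .
\]

\emph{Step 2: hole filling.} Sum the inequality of Lemma \ref{lcacc} over
$I\in\DD_k$. The left side is at least $H_k+\EE_{k+1}$. We estimate the
right side at a point of $\Omega$; all sums below run over selected
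$I\in\DD_k$.

Such an $I$ meets children of at most three members of $\DD_k$, so
$|I\cap\Sigma_{k+1}|\le3K_0^4|I|/R$. Splitting $I$ along $\Sigma_{k+1}$ and
using the Cauchy-Schwarz inequality, we get
\begin{equation}\label{hole}
\sum_I|I|^{-1}|\xi|_{1,I}^2\le
4|\xi|^2_{2,\Sigma_k\setminus\Sigma_{k+1}}+CK_0^{-4}|\xi|_{2,J_0}^2 .
\end{equation}
Next, the derivative of $\log\kappa_I$ is a convex combination of the
derivatives of $-\log o_{I^d}$ and $\log s_{I^d}$. The functions $o_J,s_J$
are Hilbert seminorms with $o_J(\xi)^2\le|J|^{-1}|\xi|_{2,J}^2$ and
$s_J(\xi)^2\le2R|J|^{-1}|\xi|_{2,J}^2$. Therefore
\[
|I|\,o_I^2\,|\zeta_I'\xi|^2\le\frac4{\log^2\Lambda}
\Big(\sum_{d=0}^k\frac{o_I^2}{o_{I^d}^2}R^{-d}|\xi|^2_{2,I^d}
+2\sum_{d=1}^k\frac{o_I^2}{s_{I^d}^2}R^{1-d}|\xi|^2_{2,I^d}\Big).
\]
After summation over $I$, the first terms of the two sums in parentheses
contribute at most $6|\xi|^2_{2,\Sigma_{k-1}}$, by the definition of
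$s_J$. In every other term $d\ge1$, the quotient is at most $K_0^4$, and
the power of $R$ is at most $R^{-d/2}$. A given interval equals $I^d$ for
at most $K_0^{4d}$ selected $I$. Since
$\sum_{d\ge1}K_0^{4+4d}R^{-d/2}\le2K_0^{-4}$,
\begin{equation}\label{cutoff}
\sum_I|I|\,o_I^2\,|\zeta_I'\xi|^2\le
\frac C{\log^2\Lambda}|\xi|^2_{2,\Sigma_{k-1}}+CK_0^{-4}|\xi|^2_{2,J_0}.
\end{equation}
By \eqref{hole}, \eqref{cutoff} and the Cauchy-Schwarz inequality,
\[
H_k+\EE_{k+1}\le C\EE_k^{1/2}\Big(\EE_k-\EE_{k+1}
+\frac{\EE_{k-1}}{\log^2\Lambda}+K^{-4}\NN^2\Big)^{1/2}.
\]
Fix $\Lambda=\Lambda(\lambda)$ with $C/\log\Lambda\le\frac14$. Then, for
some $C_1=C_1(\lambda)$,
\[
H_k+\EE_{k+1}\le\tfrac12\EE_{k-1}
+C_1\big(\EE_{k-1}-\EE_{k+1}+K^{-4}\NN^2\big),\qquad1\le k\le n .
\]
In particular $\EE_{k+1}\le\vartheta\EE_{k-1}+K^{-4}\NN^2$, where
$\vartheta=(C_1+\frac12)/(C_1+1)<1$. Choose $K=\vartheta^{-n/8}$.
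Iteration gives $\EE_{n-1}\le CK^{-4}\NN^2$, and hence
\begin{equation}\label{Hn}
H_n\le CK^{-4}\NN^2 .
\end{equation}

\emph{Step 3: conclusion.} Let $h\le R^{-n}/8$ and
$\tau=\sqrt{2(n+1)}/K$. If $\omega_{\frac12J_0}(U,h|J_0|)>4$, then
$\osc_{I'}U>4$ for some $I\in\DD_n$, and the same holds for all ancestors
of $I$. Thus one of the following occurs:
\begin{enumerate}
\item[(i)] $\osc_{J'}U>4$ and $o_J(U)\le\tau$ for some $J\in\DD_k$, $k\le n$;
\item[(ii)] $\sum_{k\le n}\sum_{J\in\DD_k}o_J(U)^2>K^2/2$;
\item[(iii)] $\kappa_I(U)\le K$, and so $\zeta_I(U)o_I(U)^2\ge K^{-2}$,
for some $I\in\DD_n$.
\end{enumerate}
By \eqref{gap} and \eqref{Hn}, these sets have total measure at most
$Cn(\tau^\gamma+K^{-2})\NN^2\le Ce^{-cn}\NN^2$. Since $R\le e^{Cn}$, for
small $h$ we can take $n\ge c\sqrt{\log(1/h)}$. For the remaining $h$ use
\eqref{gap}.
\end{proof}

\begin{theorem}\label{tmain}
Assume {\rm(A1)} and let $\varphi\in L^p$, $1<p<\infty$. Then
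$u(t)=S(t,0)\varphi$ has a version such that, for $m$-a.e.\ $x$,
$u(\cdot,x)$ is continuous on $[0,\infty)$ and $u(0,x)=\varphi(x)$. It
satisfies \eqref{max} and \eqref{mod} with constants depending only on
$\lambda$ and $p$.
\end{theorem}
\begin{proof}
Consider the sublinear operator $\varphi\mapsto\omega_{[t,2t]}(U,ht)$. By
Proposition \ref{pmod} with $J_0=[t/2,5t/2]$ and homogeneity, it is of weak
type $(2,2)$ with constant $C\Theta(h)^c$. By Theorem \ref{tmax} it is
bounded in every $L^r$, $r>1$, uniformly in $t$ and $h$. Interpolation
gives \eqref{mod} for $p\ne2$, and then for $p=2$. As $\omega$ is monotone
in $h$, it tends to zero a.e. Hence $u$ has a version whose time lines are
continuous on $(0,\infty)$.

Suppose that $\varphi\in F\cap C_c(E)$. Testing with $u-\varphi$ gives
\[
\|u(t)-\varphi\|_2^2+\int_0^tD(u,u)\le Ct\,D(\varphi,\varphi).
\]
Together with Proposition \ref{pkey} for $\pm u/\delta$, this shows that
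\[
m\{\sup\nolimits_{I_j'}|U-\varphi|>3\delta\}\le
C\delta^{-2}2^jD(\varphi,\varphi),\qquad\delta>0 .
\]
The right side is summable over $j\le0$, so $u(t,x)\to\varphi(x)$ as
$t\downarrow0$ for a.e.\ $x$. Such $\varphi$ are dense in $L^p$, and
\eqref{max} extends the conclusion to all of $L^p$.
\end{proof}

Taking $h=e^{-n^2}$ in \eqref{mod} and summing over $n$, we see that almost
every time line has modulus of continuity $O(\Theta(h)^{c/2})$ on compact
subsets of $(0,\infty)$.

We now include sources and lower order terms. Fix $T>0$ and let
$\XX_p=L^p(E;C[0,T])$.

\begin{theorem}\label{tsemi}
Assume {\rm(A1)} and {\rm(A2)}.
\begin{enumerate}
\item[\rm(i)] If $g\in L^1(0,T;L^p)$, $1<p<\infty$, then
$w(t)=\int_0^tS(t,s)g(s)\,ds$ belongs to $\XX_p$ and
$\|w\|_{\XX_p}\le C\|g\|_{L^1(0,T;L^p)}$. If $g\in L^2(0,T;L^2)$, then
\begin{equation}\label{duh}
\|\omega_{[0,T]}(w,h)\|_2\le C(\lambda,T)\,\Theta(h)^c\|g\|_{L^2(0,T;L^2)} .
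\end{equation}
\item[\rm(ii)] Let $\varphi\in L^2$, $g\in L^2(0,T;L^2)$, and let $u$ be the
variational solution of $\dot u-L_tu=g$, $u(0)=\varphi$. Then $u\in\XX_2$,
$u(0,x)=\varphi(x)$ a.e., and for $0<t_0<T$,
\[
\|u\|_{\XX_2}+\Theta(h)^{-c}\|\omega_{[t_0,T]}(u,h)\|_2
\le C(\lambda,M,T,t_0)\big(\|\varphi\|_2+\|g\|_{L^2(0,T;L^2)}\big).
\]
If the $B^{(t)}$ are semi-Dirichlet forms and $g=0$, the same holds in
$L^p$ for $2\le p<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Put $Y_s(t)=S(t\vee s,s)g(s)$. By Theorem \ref{tmain},
$\|Y_s\|_{\XX_p}\le C\|g(s)\|_p$, and $s\mapsto Y_s\in\XX_p$ is measurable
by the Pettis theorem. The first claim follows from
\[
w(t)=\int_0^tY_s(t)\,ds=\int_0^TY_s(t)\,ds-\int_t^Tg(s)\,ds .
\]
Let $Y^*(s,x)=\sup_t|Y_s(t,x)|$. For $t\le t'\le t+h$, splitting the
integral at $s=t-\sqrt h$ gives
\[
|w(t',x)-w(t,x)|\le Ch^{1/4}|Y^*(\cdot,x)|_2
+\int_0^T\omega_{[s+\sqrt h,\infty)}(Y_s(\cdot,x),h)\,ds .
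\]
By \eqref{mod}, the $L^2$ norm of the last integrand is at most
\[
C\sum_{i\ge0}\Theta(2^{-i}\sqrt h)^c\|g(s)\|_2\le
C\Theta(h)^{c/2}\|g(s)\|_2 .
\]
This proves \eqref{duh}.

(ii) By (A2), $N^{(t)}(u(t),\cdot)$ is represented by a function in
$L^2(0,T;L^2)$, whose norm is controlled by the data through the energy
estimate. Move it to the right side and apply Theorem \ref{tmain} and (i).
For semi-Dirichlet forms the evolution is contractive in $L^\infty$
\cite[Section 2]{K}, so the last claim follows by interpolation and
density.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{tsharp}
For every $\lambda>1$ there are a constant $C$, a compact space $E$ with a
probability measure $m$, symmetric pure jump forms satisfying {\rm(A1)},
and $\varphi$ with $|\varphi|\le1$, such that $u(t)=S(t,0)\varphi$
satisfies
\[
\limsup_{h\downarrow0}\frac{\omega_{[1,2]}(U(x),h)}{\Theta(h)^C}=\infty
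\qquad\text{for $m$-a.e. }x .
\]
\end{theorem}
\begin{proof}
Fix $q\in(0,\frac12)$ with $(1+q)/(1-q)\le\lambda$. Fix
$\chi\in C_c^\infty(0,\frac34)$ with $0\le\chi\le1$ and $\chi=1$ on
$[\frac14,\frac12]$. Let $\chi_I$ be obtained from $\chi$ by the increasing
affine map of $[0,1]$ onto $I$. Let $n\ge1$ and $R=4^n$.

\emph{Step 1: a finite network.} We build a network with time-dependent
conductances, together with a potential $z$. Some edges are called
\emph{open}; each of them has a constant conductance $w$ and carries a time
interval $I$. We start from two vertices $o_\pm$ with
$z(t,o_\pm)=\pm e^{-2t}$, joined by an open edge with $w=1$, $I=[1,2]$.

We then perform the following operation $n$ times. Remove each open edge
$(a,b,w,I)$ and insert its own copy of the cube $\{-1,1\}^R$. Divide $I$
into equal intervals $I_1,\dots,I_R$, and for $x$ in the cube put
\[
d=z(a)-z(b),\quad y(t,x)=q\sum_ix_i\chi_{I_i}(t),\quad
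z(x)=\frac{z(a)+z(b)}2+\frac{yd}2,\quad w'=2^{1-R}w .
\]
Join $x$ to $a$ with conductance $w'\frac{1+y}{1-y}$, and to $b$ with
conductance $w'\frac{1-y}{1+y}$. Join $x$ to its $i$-th neighbour $x^i$ in
the cube by an open edge with conductance $w'$ and interval $I_i$. Since
$|y|\le q$, (A1) holds, with $D$ given by the conductances $w'$.

The current from $a$ to $x$ is $w'(1+y)d/2$, and from $x$ to $b$ it is
$w'(1-y)d/2$. Each of these sums over $x$ to $wd$, the current of the
removed edge. Moreover,
\begin{equation}\label{cube}
z(x)-z(x^i)=qx_i\chi_{I_i}\,d,
\end{equation}
so the cube edges carry away from $x$ exactly the difference $w'yd$. By
induction, $z(t)$ is harmonic at all vertices other than $o_\pm$, and the
current from $o_+$ to $o_-$ is $2e^{-2t}$. Also $|z|\le1$. By \eqref{cube},
the potential difference across any edge of a cube, including the removed
ones, has total variation in time at most $C$. Since
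$yd=\sum_i(z(x)-z(x^i))$, each $z(\cdot,x)$ has total variation at most
$CnR$.

Give $o_\pm$ mass $1$ each. Spread a mass $\mu\le1$ uniformly over the
vertices created in the last round, and give the other vertices positive
masses of total at most $\mu$. Let $u$ be the solution with $u(0)=z(0)$;
then $|u|\le1$. The function $z$ satisfies the equation at $o_\pm$, and
elsewhere it does so up to the error $\dot z$. Testing the equation for
$u-z$ with $u-z$ gives
\begin{equation}\label{err}
\int_0^2B_0^{(t)}(u-z,u-z)\,dt\le C\mu nR .
\end{equation}

The final open edges have equal conductances with sum $R^n$, and intervals
of length $R^{-n}$. For such an edge $(a,b,w,I)$, let $r$ be the mean over
$I$ of $|(u-z)(a)-(u-z)(b)|^2$. By \eqref{err}, the average of $r$ over
these edges is at most $C\mu nR$.

Put $\delta=e^{-4}q^n/2$. For a fraction $4^{1-n}$ of the final open edges,
the interval assigned in each round $k\ge2$ lies in the second quarter of
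the interval assigned in round $k-1$. For these edges, by \eqref{cube},
$|z(a)-z(b)|$ is at least $4\delta$ on the second quarter of $I$ and
vanishes on the last quarter. Hence either $r\ge\delta^2/4$, or
$\osc_Iu>\delta$ at one of the endpoints.

Take $\mu=c\,4^{-n}\delta^2/(nR)$ with $c$ small. Then $r\ge\delta^2/4$ for
at most a fraction $4^{-n}$ of the final open edges. As cubes are regular
graphs, $\omega_{[1,2]}(u,R^{-n})>\delta$ on at least a fraction $4^{-n}$ of
the vertices of the last round. Divide masses and conductances by the
total mass, and put $h_n=R^{-n}=4^{-n^2}$. We obtain a probability space on
which
\begin{equation}\label{finite}
m\{\omega_{[1,2]}(U,h_n)>e^{-C_2n}\}\ge e^{-C_2n},\qquad C_2=C_2(\lambda).
\end{equation}

\emph{Step 2: a product.} For each $n$ take $N_n=\lceil e^{C_2n}\rceil$
copies of this network. Attach to each copy, indexed by $i$, the weight
$c_i=2^{-n}/N_n$ and an additional coordinate $\epsilon_i\in\{-1,1\}$, with
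uniform measure and no jumps. Let $E$ be the product of all these spaces,
with the product measure. The sums of the forms of the factors, closed on
cylinder functions, are regular and satisfy (A1). The uniformly convergent
series $u=\sum_ic_i\epsilon_iu_i$ is a solution, and $|u|\le1$.

Consider the seminorm $[Z]=\sup_{h\le1}\omega_{[1,2]}(Z,h)/\Theta(h)^C$ with
$C=2C_2+1$. Since $\Theta(h_n)\le e^{-n}$, \eqref{finite} and the
Borel-Cantelli lemma give $\sup_i[c_i\epsilon_iU_i]=\infty$ a.e. The
summands are independent and symmetric, so L\'evy's inequality
\cite[Proposition 2.3]{LT},
\[
m\{\sup\nolimits_i[c_i\epsilon_iU_i]>s\}\le2m\{[U]>s\},
\]
shows that $m\{[U]=\infty\}\ge\frac12$. Each summand is Lipschitz in time,
so $\{[U]=\infty\}$ is a tail event. It therefore has measure one.
\end{proof}

\begin{example}\label{eforms}
Condition (A1) cannot be replaced by the assumption that $B^{(t)}$ are
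symmetric Dirichlet forms with $D\le B^{(t)}\le CD$.

Let $E=\mathbb T\cup\{o\}$, where $\mathbb T=\BR/2\pi\mathbb Z$ carries the
normalized Lebesgue measure and $m(\{o\})=1/K$, $K=\log n$, with $n$ large.
Let $\rho$ be the Fej\'er kernel, $\hat\rho(k)=(1-|k|/n)^+$, and put
$\rho_t(x)=\rho(x-t)$. Define
\[
B^{(t)}(v,v)=\sum_k|k||\hat v(k)|^2
+\frac1K\int_{\mathbb T}(1+\rho_t)(v-v(o))^2,
\]
and define $D$ by omitting $\rho_t$. If $v$ has mean zero on $\mathbb T$,
then $\int\rho_tv^2\le CK\sum|k||\hat v(k)|^2$. To see this, bound the
frequencies $|k|\le n$ in $L^\infty$, and use $\rho\le n$ for the others.
Hence $D\le B^{(t)}\le CD$ with an absolute constant.

Let $u$ be the solution with $\varphi=\mathbf 1_{\{o\}}$. Then $0\le u\le1$,
$\|u(t)\|_2\le K^{-1/2}$ and $u(t,o)\ge e^{-2t}$. Define $\phi$ by
$\hat\phi(0)=0$, $\hat\phi(k)=\hat\rho(k)/(|k|+ik)$, and put
$\phi_t(x)=\phi(x-t)$. Then $\|\phi\|_2\le C$, $|\phi|\le CK$ and
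$\int\rho\phi=\sum_{k\ne0}\hat\rho(k)^2/(2|k|)\ge cK$. For $t\le2\pi$,
\begin{align*}
\frac d{dt}\int_{\mathbb T}u\phi_t
&=-\int_{\mathbb T}u(\rho_t-1)
+\frac1K\int_{\mathbb T}(1+\rho_t)\phi_t\,(u(o)-u)\\
&\ge c-C\int_{\mathbb T}\rho_tu-\frac CK .
\end{align*}
The integral of the left side over $[0,2\pi]$ is $O(K^{-1/2})$. So for
large $n$,
\[
2\pi\int_{\mathbb T}\sup_{t\le2\pi}u\ge
\int_0^{2\pi}\!\!\int_{\mathbb T}\rho_tu\,dt\ge c,
\]
whereas $\|\varphi\|_p^p=1/K$. On the disjoint union of these spaces,
\eqref{max} fails for every $p<\infty$.
\end{example}

\section{Linear equations with measure data}

We return to the direction of time in \eqref{CP}, assume that $N=0$, and
consider
\begin{equation}\label{meas}
-\frac{\partial u}{\partial t}-L_tu=\mu,\qquad u(T)=0 .
\end{equation}
Here $\mu(dt,dx)=\mu^x(dt)\,m(dx)$, where $\mu^x$ is a signed kernel on
$(0,T]$ and $\varrho(x)=\|\mu^x\|_{TV}$ belongs to $L^p$ for some
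$1<p<\infty$. Such a measure need not be smooth. For the Cauchy process on
$\BR$, the measure $\mathbf 1_{(0,T)}(x)\delta_x(dt)\,dx$ is carried by an
exceptional set, because the symmetric Cauchy process with drift does not
hit points \cite{Kesten}.

Let $\hat G\eta$ denote the solution of the forward problem for the
transposed forms, with source $\eta$ and zero initial value. These forms
also satisfy (A1). For $\eta\in L^1(0,T;L^{p'})$ we take the version
$\hat G\eta\in\XX_{p'}$ given by Theorem \ref{tsemi}; it is defined
$|\mu|$-a.e.

\begin{definition}
A function $u\in L^\infty(0,T;L^p)$ solves \eqref{meas} by duality if
\[
\int_0^T\!\!\int_Eu\eta\,dm\,dt=\int\hat G\eta\,d\mu,\qquad
\eta\in L^1(0,T;L^{p'}).
\]
\end{definition}

\begin{theorem}
There is exactly one such solution, and
$\|u\|_{L^\infty(0,T;L^p)}\le C(\lambda,p)\|\varrho\|_p$. If $\mu$ is bounded
and smooth, $u$ is the duality solution of {\rm\cite[Section 4]{K}}. If
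$p=2$ and $\mu'$ is the image of $\mu$ under a map
$(t,x)\mapsto(t'(t,x),x)$ of $(0,T]\times E$ into itself with
$|t'-t|\le h\le1$, then the corresponding solutions satisfy
\[
\|u-u'\|_{L^2(0,T;L^2)}\le C(\lambda,T)\,\Theta(h)^c\|\varrho\|_2 .
\]
\end{theorem}
\begin{proof}
By Theorem \ref{tsemi}(i),
\[
\Big|\int\hat G\eta\,d\mu\Big|\le\|\varrho\|_p\|\hat G\eta\|_{\XX_{p'}}
\le C\|\varrho\|_p\|\eta\|_{L^1(0,T;L^{p'})},
\]
which proves the first assertion. The last one follows from \eqref{duh},
since
$|\int\hat G\eta\,d(\mu-\mu')|\le\int_E\varrho\,
\omega_{[0,T]}(\hat G\eta,h)\,dm$.

Finally, let $\eta\ge0$ be bounded with compact support. Then
$v=\hat G\eta$ is bounded and lies in $\WW([0,T])\cap\XX_2$. By reflection
and mollification in time, $v$ is a limit in both norms of elements of
$H^1(0,T;F)$. Hence it is also such a limit of finite sums
$\sum_ib_i(t)v_i(x)$ with smooth $b_i$ and $v_i\in F\cap C_c(E)$. A
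subsequence converges uniformly on almost every time line. By the capacity
estimate in \cite[Section 2]{K}, a further subsequence converges
quasi-everywhere to the quasi-continuous version of $v$. So for smooth
$\mu$ the two versions agree $|\mu|$-a.e., and both definitions assign the
same value to $\iint u\eta$.
\end{proof}

\section{Semilinear equations}

Let $B^{(t)}$ be semi-Dirichlet forms satisfying (A1) and (A2). Let
$f(t,x,y)$ be measurable, and continuous and non-increasing in $y$. Suppose
that for every $r>0$ there is $C_r$ with $|f(t,x,y)|\le C_r|y|$ for
$|y|\le r$; the growth at infinity is arbitrary. For $\varphi\in L^2$ and
$g\in L^2(0,T;L^2)$, the problem
\begin{equation}\label{semi}
-\frac{\partial u}{\partial t}-L_tu=f(t,x,u)+g,\qquad u(T)=\varphi
\end{equation}
has a unique solution in the Feynman-Kac sense \cite[Section 5]{K}.

\begin{corollary}
The solution of \eqref{semi} has a version in $\XX_2$, and
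$u(t,x)\to\varphi(x)$ as $t\uparrow T$ for $m$-a.e.\ $x$. If $u'$
corresponds to the data $\varphi',g'$, then
\[
\|u-u'\|_{\XX_2}\le C(\lambda,M,T)
\big(\|\varphi-\varphi'\|_2+\|g-g'\|_{L^2(0,T;L^2)}\big).
\]
\end{corollary}
\begin{proof}
Let $w\ge0$ solve \eqref{CP} with data $|\varphi-\varphi'|$ and $|g-g'|$.
Then $u'+w$ has terminal value at least $\varphi$ and right side
\[
f(\cdot,u')+g'+|g-g'|\ge f(\cdot,u'+w)+g .
\]
The comparison theorem of \cite[Section 5]{K} gives $u\le u'+w$, and by
symmetry $|u-u'|\le w$. Theorem \ref{tsemi}(ii) now yields the stated
estimate with the essential supremum in time.

Taking $u'=0$ shows that for bounded data $u$ is bounded and square
integrable. Then $f(\cdot,u)\in L^2(0,T;L^2)$, so Theorem \ref{tsemi}(ii)
gives $u\in\XX_2$ and $u(T,\cdot)=\varphi$. For general data, truncate
$\varphi$ and $g$ and pass to the limit using the estimate.
\end{proof}

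\end{document}
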